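\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\HD}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\grad}{\nabla}
\newcommand{\pf}{\psi^\flat}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\paren}[1]{\left(#1\right)}
\DeclareMathOperator{\BMO}{BMO}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\avg}{avg}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1:} #2\par\smallskip}

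\title[Critical SQG on rough domains]{Regularity up to the boundary for critical SQG on rough simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the critical dissipative SQG equation on bounded simply connected domains whose boundary has no smoothness. On \emph{every} such domain, $L^2$ data of one sign give rise to a global solution which is smooth inside and H\"older continuous up to the boundary. For data of arbitrary sign the same holds on every domain without bottlenecks. This class contains the simply connected John domains, the star-shaped domains, and the simply connected domains with continuous boundary. We also prove uniqueness on a class which contains all quasidisks. On these domains the velocity can blow up like a negative power of the distance to the boundary, so the drift is supercritical. The proof finds a function which this drift transports up to a critical error.
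\end{abstract}

\maketitle

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

The surface quasigeostrophic equation (SQG) governs the temperature on the horizontal boundary of a rapidly rotating stratified fluid. Since the work of Constantin, Majda and Tabak \cite{CMT}, it has also served as a test case for regularity questions in three-dimensional fluids. We study its critical version on a bounded domain $\Omega\subset\R^2$, in the form given by Constantin and Ignatova \cite{CI1,CI2}. Let $\Lambda=(-\Delta_D)^{1/2}$ be the spectral square root of the Dirichlet Laplacian, and let $\HD^s$ be the domain of $\Lambda^s$. The problem is
\begin{equation}\label{eq:sqg}
\begin{cases}
\del_t\theta+u\cdot\grad\theta+\Lambda\theta=0 & \text{in }(0,\infty)\times\Omega,\\
u=\grad^\perp\psi,\quad \psi=\Lambda^{-1}\theta & \text{in }(0,\infty)\times\Omega,\\
\theta=\theta_0 & \text{on }\{0\}\times\Omega.
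\end{cases}
\end{equation}
It makes sense on any bounded open set. We ask whether its regularity theory needs a regular boundary. Write $d(x)$ for the distance from $x$ to $\del\Omega$.

\begin{definition}
The domain $\Omega$ has \textbf{no bottlenecks} if there are $x_*\in\Omega$ and $A\ge1$ such that every $x\in\Omega$ can be joined to $x_*$ by a path in $\Omega$ along which $d\ge d(x)/A$.
\end{definition}

The length of the path is not restricted. John domains, star-shaped domains and domains with continuous boundary have no bottlenecks (Lemma~\ref{lem:examples}). Slits, inward and outward cusps, and fractal boundaries are all allowed.

\begin{definition}
A \textbf{classical solution} on $[t_0,t_1]$ is a function $\theta\in C([t_0,t_1]\times\bar\Omega)$ which vanishes on $\del\Omega$ and has the following properties in $(t_0,t_1]\times\Omega$: the derivatives $\del_t\theta$ and $\grad\theta$ are continuous, $\grad\theta$ is H\"older continuous in $x$ uniformly on compact sets, and the first two equations of \eqref{eq:sqg} hold pointwise.
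\end{definition}

Our main results are the following.

\begin{theorem}\label{thm:holder}
Let $\Omega\subset\R^2$ be a bounded simply connected domain and let $\theta_0\in L^2(\Omega)$. Assume one of the following:
\begin{enumerate}[(i)]
\item $\theta_0$ does not change sign;
\item $\Omega$ has no bottlenecks.
\end{enumerate}
Then there exists $\theta\in C([0,\infty);L^2)\cap L^2(0,\infty;\HD^{1/2})$ with $\theta(0)=\theta_0$ which is a classical solution on every compact subinterval of $(0,\infty)$, and is $C^\infty$ in $x\in\Omega$ for $t>0$. It satisfies $\norm{\theta(t)}_\infty\le C_1t^{-1}\norm{\theta_0}_2$ with $C_1$ universal, and for every $S>0$
\[ \norm{\theta}_{C^\alpha([S,\infty)\times\bar\Omega)}\le C. \]
The constants $\alpha>0$ and $C$ depend only on $S$, $\norm{\theta_0}_2$, $\diam\Omega$ and, in case (ii), $A$. If $\theta_0\in C_c^\infty(\Omega)$, then $\theta$ is a classical solution up to $t=0$.
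\end{theorem}

Let $\Phi$ be the torsion function of $\Omega$, so that $-\Delta\Phi=1$ in $\Omega$ and $\Phi=0$ on $\del\Omega$.

\begin{theorem}\label{thm:unique}
Let $\Omega$ be a bounded simply connected domain with no bottlenecks, and assume
\begin{equation}\label{eq:kappa}
\Phi\le Cd^\kappa\qquad\text{for some }\kappa>1/2.
\end{equation}
Then for every $\theta_0\in C_c^\infty(\Omega)$, problem \eqref{eq:sqg} has exactly one global classical solution.

Moreover, let $\theta$ be any classical solution on $[0,T]$, and let $0<S<T$ and $0<\gamma<1$. Then for some $C$ and some $\eps>0$,
\[ |\theta|\le C\Phi^\gamma,\qquad |\grad\theta|\le Cd^{\eps-1}\qquad\text{on }[S,T]\times\Omega, \]
and $\theta$ is the only classical solution on $[S,T]$ which takes the value $\theta(S)$ at time $S$.
\end{theorem}

By Beurling's estimate, \eqref{eq:kappa} holds with $\kappa=1/2$ on every bounded simply connected domain, so only the endpoint is excluded. It holds with some $\kappa>1/2$ as soon as the complement has uniformly positive density at boundary points (Lemma~\ref{lem:density}). Hence Theorem~\ref{thm:unique} applies to every quasidisk, for instance to the von Koch snowflake.

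Three cases are not covered. We do not treat sign-changing data on domains with bottlenecks, nor multiply connected domains. We also do not prove uniqueness when \eqref{eq:kappa} fails, as it does at the tip of a slit.

\medskip
Without boundaries, global regularity is due to Kiselev, Nazarov and Volberg \cite{KNV} and to Caffarelli and Vasseur \cite{CV}. Other proofs are in Constantin and Vicol \cite{CoVi} and Caselli \cite{Ca}. On smooth bounded domains, Constantin and Ignatova proved interior estimates \cite{CI2}, and related regularity at the boundary to the rate at which $\theta$ vanishes there \cite{CI3}. Stokols and Vasseur \cite{SV} obtained H\"older continuity up to the boundary on $C^{2,\beta}$ domains by the De Giorgi method. Theorem~\ref{thm:holder} is modelled on their theorem. Constantin, Ignatova and Nguyen \cite{CIN} then proved global well-posedness on smooth domains, and Abdo and Lin \cite{AL} treated the forced equation. To our knowledge, all published results on regularity up to the boundary for large data assume a boundary of class $C^{2,\beta}$ or better.

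That assumption is used in an essential way. On a smooth domain the velocity of a bounded $\theta$ obeys scale-invariant bounds of $\BMO$ type. This is what makes the equation critical, and it is the starting point of \cite{SV}. At a corner of interior angle $\vartheta>\pi$, the stream function typically behaves like $r^{\pi/\vartheta}$. The velocity is then as large as a negative power of $r$, reaching $r^{-1/2}$ at a slit. Such a drift is supercritical, and supercritical divergence-free drifts can destroy continuity \cite{SVZ}.

\medskip
Our approach is to estimate only the component of $u$ which can carry fluid toward the boundary. We look for a function $m$, comparable to $d$ on a logarithmic scale, whose material derivative obeys
\begin{equation}\label{eq:idea}
\frac{|\del_t m+u\cdot\grad m|}{m}\lesssim\frac1d\paren{1+\int_d^1\omega(s)\frac{ds}s}\qquad\text{whenever }|\theta|\le\omega(d).
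\end{equation}
More precisely, we require this with $u$ averaged at scale $d$. We call such an $m$ a level function. If there are no bottlenecks, the torsion function is one. This follows from an estimate for the Jacobian of two Green potentials, in which Koebe's distortion theorem supplies exactly the exponent needed. If $\theta\ge0$, a level function can be built from the stream function itself, on any simply connected domain. Here the evolution equation for $\psi$ is used.

The Dirichlet condition damps $\theta$ at the rate $1/d$. The right side of \eqref{eq:idea} can exceed this rate by a logarithm, and powers of $m$ are not good barriers for large data. We therefore choose the profile of the barrier by solving an ordinary differential equation, in which the decay of $\theta$ and the growth of the drift compete. The decay wins, and the H\"older bound follows. The part of the velocity generated at scales below $d$ is absorbed by the dissipation at the point of contact. For uniqueness we improve the rate of decay, and then close an $L^p$ estimate with $p$ near $1$.

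Several ingredients have precedents. The design of a barrier with a borderline profile follows \cite{KNV}. Absorbing the singular part of the velocity into the dissipation is the method of \cite{KNV,CoVi,CI2}, and the harmonic extension is used for this purpose in \cite{Ca}. Strict superharmonicity of small powers of a regularized distance goes back to Ancona's strong barriers \cite{An}. For the Euler equations on singular domains, Lacave \cite{La} and Han and Zlato\v s \cite{HZ1,HZ2} control the approach of particles to the boundary by means of the Riemann map and, for vorticity of one sign, the stream function. Our two level functions are inspired by that work.

\medskip
The paper proceeds as follows. Section~\ref{sec:green} contains the Jacobian estimate, and Section~\ref{sec:lambda} the estimates on $\Lambda$. Level functions are constructed in Section~\ref{sec:level} and used in Section~\ref{sec:decay}. Theorem~\ref{thm:holder} is proved in Section~\ref{sec:holder}, and Theorem~\ref{thm:unique} in Section~\ref{sec:unique}. Appendix~\ref{sec:technical} verifies the examples.

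\medskip
\textbf{Notation.} From now on $\Omega$ is bounded and simply connected. Since $\theta(\mu t,\mu x)$ solves \eqref{eq:sqg} on $\mu^{-1}\Omega$, we may and do assume $\diam\Omega\le1/2$. We fix a conformal map $F:\D\to\Omega$, with $F(0)=x_*$ when there are no bottlenecks. The conformal radius $\delta$ is defined by
\[ \delta(F(\zeta))=(1-|\zeta|^2)|F'(\zeta)|. \]
We set $\ell=\delta/8$ and $B_x=B(x,\ell(x))$. We write
\[ H_t=e^{t\Delta_D},\qquad P_z=e^{-z\Lambda},\qquad G=(-\Delta_D)^{-1},\qquad \{f,g\}=\grad^\perp f\cdot\grad g. \]
The half Laplacian of $\R^2$ is $\Lambda_0$. The average of $f$ over a set $B$ is $\avg_Bf$.

A \textbf{modulus} is a nondecreasing function $\omega:(0,1]\to(0,\infty)$ such that $\omega(s)/s$ is nonincreasing. It is \textbf{slow} if $\omega(s)s^{-1/8}$ is nonincreasing. Constants $c$ and $C$ are universal unless a dependence is stated.

\section{Green Potentials and the Conformal Radius}\label{sec:green}

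We begin with facts which hold on every simply connected domain.

\begin{lemma}\label{lem:delta}
We have $d\le\delta\le4d\le1$, $|\grad\delta|\le4$ and $\delta|D^2\delta|\le C$. For $0<p\le1/8$,
\begin{equation}\label{eq:strong}
-\Delta\delta^p\ge2p\,\delta^{p-2},\qquad G\delta^{p-2}\le\frac{\delta^p}{2p}.
\end{equation}
Moreover $\delta^2/64\le\Phi\le4\delta^{1/8}$ and $\delta|\grad\Phi|+\delta^2|D^2\Phi|\le C\Phi$.
\end{lemma}

\begin{proof}
The bounds on $\delta$ are the Koebe and Bieberbach estimates \cite[Chapter 1]{Po}. Liouville's equation $\Delta\log\delta=-4\delta^{-2}$ gives $-\Delta\delta^p=p\delta^{p-2}(4-p|\grad\delta|^2)$. This proves the first half of \eqref{eq:strong}. The second half follows because a positive superharmonic function dominates the Green potential of its Riesz measure.

Thus $\Phi=G1\le G\delta^{-15/8}\le4\delta^{1/8}$. Comparison with the disc $B(x,d(x))$ gives $\Phi\ge d^2/4$. Finally, $\Phi+|\cdot-x|^2/4$ is positive and harmonic in that disc, which gives the bounds on the derivatives.
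\end{proof}

In particular $\ell\le d/2$, and $\delta$ and $\Phi$ vary by a bounded factor on each $B_x$. We also fix a Whitney cover: points $x_i$ such that the balls $\frac12B_{x_i}$ cover $\Omega$ and the balls $B_{x_i}$ have bounded overlap.

The absence of bottlenecks will be used only through the condition
\begin{equation}\label{eq:radial}
\delta(F(t\xi))\le A'\,\delta(F(s\xi))\qquad\text{for }0\le s\le t<1,\ |\xi|=1.
\end{equation}

\begin{lemma}\label{lem:radial}
If $\Omega$ has no bottlenecks, then \eqref{eq:radial} holds with $A'=2^{10}A$. For $0<\rho<1$, the domain $F(\rho\D)$ with the map $F(\rho\,\cdot)$ satisfies \eqref{eq:radial} with the same constant.
\end{lemma}

\begin{proof}
We may take $\xi=1$. There is a path $\Gamma\subset\D$ from $0$ to $t$ on which $\delta\circ F\ge a:=\delta(F(t))/4A$. The function
\[ h(\zeta)=\delta(F(\zeta))^{1/8}+\delta(F(\bar\zeta))^{1/8} \]
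is superharmonic, and $h\ge a^{1/8}$ on $\Gamma\cup\bar\Gamma$. Fold $\Gamma$ into the closed upper half plane and join it to its reflection. The resulting closed curve lies in $\Gamma\cup\bar\Gamma$, and it winds once around each $s\in[0,t]$ that it does not meet. By the minimum principle $h(s)\ge a^{1/8}$, which is \eqref{eq:radial}.

The conformal radius of $F(\rho\D)$ at $F(\rho\zeta)$ is $\frac{\rho(1-|\zeta|^2)}{1-\rho^2|\zeta|^2}\,\delta(F(\rho\zeta))$. The first factor decreases with $|\zeta|$, so \eqref{eq:radial} is inherited.
\end{proof}

For a modulus $\omega$ define
\[ U_\omega(x)=\int_0^1\omega(s)\min\left\{1,\ \frac{s}{\delta(x)},\ \frac{\Phi(x)^2}{\delta(x)s^3}\right\}\frac{ds}s. \]
Note that
\begin{equation}\label{eq:U}
U_\omega\le\omega(\delta)+\int_\delta^1\omega(s)\frac{ds}s.
\end{equation}

\begin{proposition}[Jacobian estimate]\label{prop:jacobian}
Assume \eqref{eq:radial}, and let $|g|\le\omega(\delta)/\delta$ for a modulus $\omega$. Then
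\[ |\{Gg,\Phi\}|\le C\,\frac\Phi\delta\,U_\omega, \]
where $C$ depends only on $A'$.
\end{proposition}

\begin{proof}
We regard all functions as functions on $\D$, and put $d\mu=|F'|^2\,dA$. After a rotation, the point under consideration is $r=1-y\in[0,1)$. For $0\le j\le n$ let
\[ y_j=2^jy,\qquad r_j=1-y_j,\qquad \delta_j=\delta(r_j),\qquad\omega_j=\omega(\delta_j), \]
where $n$ is defined by $1/2<y_n\le1$. By Koebe's distortion theorem, $\delta$ and $|F'|$ vary by a bounded factor on hyperbolic balls of bounded radius, and
\begin{equation}\label{eq:koebe}
\delta_j\le C4^j\delta_0.
\end{equation}

\step{1}{The kernel}
The Green function $\cG(\zeta,w)=\frac1{2\pi}\log\left|\frac{1-\bar w\zeta}{\zeta-w}\right|$ of $\D$ satisfies
\begin{equation}\label{eq:Glower}
\cG(\zeta,w)\ge\frac{(1-|\zeta|^2)(1-|w|^2)}{4\pi|1-\bar w\zeta|^2},\qquad
(\del_1-i\del_2)\cG(r,w)=-\frac1{2\pi}\frac{1-|w|^2}{(r-w)(1-\bar wr)}.
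\end{equation}
Put $D(w)=|1-\bar wr|$, so that $\max\{y,1-|w|,|w-r|\}\le D\le2y+|w-r|$. The imaginary part of $(r-w)(1-\bar wr)$ is $-(1-r^2)\Im w$, and $|\Im w|\le|r-w|$. So the tangential derivative is smaller than the full gradient:
\begin{equation}\label{eq:tangential}
|\del_2\cG(r,w)|\le\frac{2y}{D(w)}|\grad\cG(r,w)|.
\end{equation}

\step{2}{Dyadic pieces}
Partition $\D$ into sets $E_0,\dots,E_n$ with $y_j\le D\le4y_j$ on $E_j$. We claim that
\begin{equation}\label{eq:piece}
\int_{E_j}|\grad\cG(r,w)||g|\,d\mu\le C\frac{\omega_j\delta_j}{y_j}.
\end{equation}
The disc $|w-r|<y/2$ meets only $E_0$ and $E_1$. On it $|\grad\cG|\le C/|w-r|$, $|g|\le C\omega_0/\delta_0$ and $|F'|\le C\delta_0/y$, so its contribution is admissible.

Elsewhere $D\le5|w-r|$. For such $w\in E_j$, \eqref{eq:Glower} gives
\[ |\grad\cG(r,w)|\le C\frac{1-|w|}{y_j^2}\le\frac C{y_j}\cG(r_j,w). \]
Let $w'$ be the point on the radius through $w$ with $1-|w'|=\min\{1,4y_j\}$. Then $|w'|\le|w|$, and $w'$ lies at bounded hyperbolic distance from $r_j$. By \eqref{eq:radial}, $\delta(w)\le C\delta_j$. Therefore $|g|\le C\omega_j\delta_j^{7/8}\delta^{-15/8}$ on $E_j$, and \eqref{eq:piece} follows from \eqref{eq:strong} at the point $r_j$.

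By \eqref{eq:tangential} and \eqref{eq:piece}, at the point $r$,
\[ |\del_1Gg|\le C\sum_j\frac{\omega_j\delta_j}{y_j},\qquad |\del_2Gg|\le C\sum_j\frac{\omega_j\delta_j}{y_j}\,\frac y{y_j}. \]
The same bounds hold for $\Phi=G1$, with the modulus $\omega(s)=s$. In the other direction, the discs $|w-r_j|<y_j/4$ are disjoint and have $\mu$-measure comparable to $\delta_j^2$. On them $\cG(r,w)\ge cy/y_j$. Hence
\begin{equation}\label{eq:Philower}
\Phi(r)\ge c\,y\sum_j\frac{\delta_j^2}{y_j}.
\end{equation}

\step{3}{Summation}
Each of the two terms of the Jacobian contains one tangential derivative. Since $|F'(r)|\ge\delta_0/2y$,
\[ |\{Gg,\Phi\}|\le C\frac{y^2}{\delta_0^2}\sum_{j,k}\frac{\omega_j\delta_j}{y_j}\,\frac{\delta_k^2}{y_k}\,\frac{y}{\min\{y_j,y_k\}}. \]
If $j\le k$, the summand equals $\frac{\omega_j\delta_j}{y_j^2}\cdot\frac{y\delta_k^2}{y_k}$. If $j>k$, then $\delta_k\le A'\delta_j$, so $\omega_j\delta_k\le A'\omega_k\delta_j$ because $\omega$ is a modulus. The summand is then at most $A'\frac{\omega_k\delta_k}{y_k^2}\cdot\frac{y\delta_j^2}{y_j}$. By \eqref{eq:Philower},
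\[ |\{Gg,\Phi\}|\le C\frac{\Phi}{\delta_0}\sum_j\omega_ja_j,\qquad a_j=4^{-j}\frac{\delta_j}{\delta_0}. \]
By \eqref{eq:koebe} and \eqref{eq:Philower},
\[ a_j\le C\min\left\{1,\ \frac{\delta_j}{\delta_0},\ \frac{\Phi^2}{\delta_0\delta_j^3}\right\}. \]
Group the indices according to the dyadic interval containing $\delta_j$. Because of the factor $4^{-j}$, the sum of the $a_j$ over a group is at most a constant times its first term. It follows that $\sum\omega_ja_j\le CU_\omega$.
\end{proof}

\section{Estimates for the Fractional Dirichlet Laplacian}\label{sec:lambda}

Nothing in this section uses \eqref{eq:radial}. We recall the formulas
\[ P_z=\frac z{2\sqrt\pi}\int_0^\infty e^{-z^2/4t}H_t\frac{dt}{t^{3/2}},\qquad
\Lambda^{-1}=\int_0^\infty P_z\,dz=\frac1{\sqrt\pi}\int_0^\infty H_t\frac{dt}{t^{1/2}},\qquad G=\int_0^\infty H_t\,dt. \]
If $f$ is bounded, then $P_zf(x)$ is harmonic in $\Omega\times(0,\infty)$. If $f$ is also $C^{1,\alpha}$ near $x$, then the pointwise meaning of $\Lambda f$ is
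\begin{equation}\label{eq:Lambda}
\Lambda f(x)=-\del_zP_zf(x)\big|_{z=0}=\frac1{2\sqrt\pi}\int_0^\infty(f-H_tf)(x)\frac{dt}{t^{3/2}}.
\end{equation}
A nonnegative superharmonic function $h$ satisfies $H_th\le h$ and $P_zh\le h$.

\begin{lemma}\label{lem:killing}
The following estimates hold.
\begin{enumerate}[(a)]
\item $P_z1\le C(\delta/z)^{1/8}$, $\Lambda^{-1}1\le C\delta^{1/16}$ and $\Lambda1\ge c/\delta$.
\item If $0\le\gamma'\le\gamma<1$, then $\Lambda\Phi^{\gamma'}\ge c_\gamma\Phi^{\gamma'}/\delta$ and $\Lambda^{-1}\Phi^\gamma\le C_\gamma\Phi^\gamma$.
\item $\Lambda^{-1}\delta^{-1}\le C$, and $\Lambda^{-1}\delta^{\sigma-2}\le C_\sigma\delta^{\sigma-1}$ for $0<\sigma\le1/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:strong}, $\min\{1,(\delta/\sqrt t)^{1/8}\}$ is a supersolution of the heat equation. Thus $H_t1\le(\delta/\sqrt t)^{1/8}$. Since $\diam\Omega\le1/2$, we also have $H_t1\le Ce^{-t}$. These two bounds give (a). For the last assertion of (a), keep only the times $t\ge4\delta^2$ in \eqref{eq:Lambda}. Part (b) follows in the same way from H\"older's inequality
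\[ H_t\Phi^{\gamma'}\le(H_t\Phi)^{\gamma'}(H_t1)^{1-\gamma'}\le\Phi^{\gamma'}(H_t1)^{1-\gamma}. \]

For (c), note that $\Lambda^{-1}\frac{1-P_z1}z=\frac1z\int_0^zP_{z'}1\,dz'\le1$. Letting $z\to0$, Fatou's lemma and (a) give $\Lambda^{-1}\delta^{-1}\le C$.

Now let $g=\delta^{\sigma-2}$, fix $x$, and put $\ell=\ell(x)$. By \eqref{eq:strong}, the times $t\ge\ell^2$ contribute at most $\ell^{-1}Gg(x)\le C_\sigma\ell^{\sigma-1}$ to $\Lambda^{-1}g(x)$. It remains to show that $H_tg(x)\le C_\sigma\ell^{\sigma-2}$ for $t\le\ell^2$. This is clear for $g1_{B_x}$. The function $H_t(g1_{\Omega\setminus B_x})$, extended by zero to $t\le0$, is nonnegative and caloric in $\R\times B_x$. By the parabolic Harnack inequality, its value at $(t,x)$ is at most
\[ C\ell^{-2}\int_{2\ell^2}^{3\ell^2}H_{t'}g(x)\,dt'\le C\ell^{-2}Gg(x). \qedhere \]
\end{proof}

Since $\Lambda1>0$, classical solutions obey the maximum principle. Their sup norm does not increase, and nonnegative solutions remain nonnegative.

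\begin{lemma}[Localization]\label{lem:local}
Let $g$ be bounded, $B=B_x$ and $\ell=\ell(x)$. On $\frac12B$,
\[ \Lambda g=\Lambda_0(g1_B)+R,\qquad \grad^\perp\Lambda^{-1}g=\grad^\perp\Lambda_0^{-1}(g1_B)+v, \]
where $R$ and $v$ are smooth and, for $k\ge0$,
\[ |\grad^kR|\le C_k\ell^{-1-k}\sup_{B\times(0,\ell)}|P_zg|,\qquad
|\grad^kv|\le C_k\ell^{-k}\paren{\ell^{-1}\avg_B\Lambda^{-1}|g|+\avg_B|g|}. \]
\end{lemma}

\begin{proof}
The function $W=P_zg-e^{-z\Lambda_0}(g1_B)$ is bounded and harmonic in $B\times(0,\ell)$, and has zero trace on $B\times\{0\}$. So its odd extension is harmonic. The function
\[ V=P_z\Lambda^{-1}g-e^{-z\Lambda_0}\Lambda_0^{-1}(g1_B) \]
satisfies $\del_zV=-W$, so its even extension is harmonic. We have $R=-\del_zW$ and $v=\grad^\perp V$ at $z=0$. The estimates are the interior estimates for harmonic functions, in terms of the supremum of $W$ and the $L^1$ norm of $V$. For the latter, use $|V|\le\Lambda^{-1}|g|+\Lambda_0^{-1}(|g|1_B)$.
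\end{proof}

We split the stream function $\psi=\Lambda^{-1}\theta$ at the scale of the distance to the boundary. Set
\[ \Psi(x,z)=P_z\psi(x),\qquad\Theta(x,z)=P_z\theta(x)=-\del_z\Psi,\qquad \pf(x)=\Psi(x,\ell(x)). \]
The next lemma describes $\pf$, and the one after it controls the remainder $\psi-\pf$.

\begin{lemma}\label{lem:flat}
If $|\theta|\le\omega(\delta)$ for a slow modulus $\omega$, then $\pf=Gg$ with $|g|\le C\omega(\delta)/\delta$.
\end{lemma}

\begin{proof}
For $x,x'\in\Omega$ we have $\omega(\delta(x'))\le\omega(\delta(x))\paren{1+\delta(x')^{1/8}\delta(x)^{-1/8}}$. Since $\delta^{1/8}$ is superharmonic, $|\Theta|\le2\omega(\delta)$. The chain rule and $\Delta_x\Psi=\del_z\Theta$ give
\[ \Delta\pf=(1-|\grad\ell|^2)\del_z\Theta-2\grad\ell\cdot\grad_x\Theta-(\Delta\ell)\Theta, \]
evaluated at $z=\ell(x)$. The gradient estimate for $\Theta$ in the ball of radius $\ell$ about $(x,\ell)$ shows that $g=-\Delta\pf$ obeys the stated bound. Both $\pf$ and $Gg$ tend to zero at $\del\Omega$, by Lemma~\ref{lem:killing}(a) and \eqref{eq:strong}. So they are equal.
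\end{proof}

\begin{lemma}[Velocity at a point of contact]\label{lem:contact}
Let $\theta\le b$ be bounded functions on $\Omega$ with $\theta(x)=b(x)$, and let $\theta$ be $C^{1,\alpha}$ near $x$. Suppose that on $B_x$, for all $z\ge0$,
\[ |P_z\theta|+|P_zb|+\ell|\grad b|+\ell^2|D^2b|\le Q. \]
Then $\Lambda(\theta-b)(x)\ge0$, and
\[ |\grad(\psi-\pf)(x)|\le CQ+C\delta(x)\,\Lambda(\theta-b)(x). \]
\end{lemma}

\begin{proof}
Since $\psi-\pf=\int_0^\ell\Theta\,dz$, we have
\[ \grad(\psi-\pf)=\Theta(x,\ell)\grad\ell+\int_0^\ell\grad P_zb\,dz-\int_0^\ell\grad_xW\,dz,\qquad W=P_z(b-\theta). \]
The first two terms are at most $CQ$, the second by the boundary gradient estimate for harmonic functions with $C^2$ data.

The function $W$ is nonnegative and harmonic, with $W(x,0)=0$ and $\del_zW(x,0)=\Lambda(\theta-b)(x)$. For $z\le\ell$, apply Harnack's inequality in the ball of radius $z$ about $(x,z)$. It gives $W(x,s)\ge\frac s{4z}W(x,z)$ for $0<s<z$, and $|\grad W(x,z)|\le\frac3zW(x,z)$. Letting $s\to0$, we obtain $|\grad W(x,z)|\le12\,\del_zW(x,0)$.
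\end{proof}

\section{Level Functions}\label{sec:level}

We now make \eqref{eq:idea} precise.

\begin{definition}
Let $\theta$ be a classical solution on $[0,T]$ with $|\theta|\le M$, where $M\ge1$. Let $m$ be a positive continuous function on $[0,T]\times\Omega$, smooth in $x$ and differentiable in $t>0$. We call $m$ a \textbf{level function} with constant $C_0\geq1$ if at each time
\begin{enumerate}[(L1)]
\item $\delta^2/C_0\le m\le C_0\delta^{1/16}$;
\item $\delta|\grad m|+\delta^2|D^2m|\le C_0m$;
\item $P_z(m^{1/16})\le C_0m^{1/16}$ for all $z>0$;
\item if $t>0$ and $|\theta(t)|\le\omega(\delta)$ for a slow modulus $\omega$ with $\omega(1)\le3M$, then
\[ |\del_tm+\{\pf,m\}|\le C_0\frac m\delta\paren{1+\int_\delta^1\omega(s)\frac{ds}s}. \]
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:torsion}
Assume \eqref{eq:radial}. Then $\Phi$ is a level function for every classical solution with $|\theta|\le M$. Its constant depends only on $M$ and $A'$.
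\end{proposition}

\begin{proof}
Properties (L1) and (L2) are in Lemma~\ref{lem:delta}, and (L3) holds because $\Phi^{1/16}$ is superharmonic. Property (L4) follows from Lemma~\ref{lem:flat}, Proposition~\ref{prop:jacobian} and \eqref{eq:U}.
\end{proof}

For nonnegative solutions no geometric condition is needed. We will apply the next proposition on smooth approximating domains. What matters is that its constant does not depend on the domain.

\begin{proposition}\label{prop:stream}
Let $\Omega$ be smooth, and let $\theta\in C([0,T];C^{1,\alpha}(\bar\Omega))$ be a classical solution with $0\le\theta\le M$. Then $m=\pf+\delta$ is a level function, with a constant depending only on $M$.
\end{proposition}

\begin{proof}
Constants in this proof may depend on $M$. Property (L1) follows from Lemma~\ref{lem:killing}(a). Property (L2) follows from Lemma~\ref{lem:delta} and the derivative estimates for the nonnegative harmonic function $\Psi$.

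Since $\theta\ge0$, $\Psi$ is nonincreasing in $z$, and $\pf\le\psi\le\pf+M\ell$. Jensen's inequality then gives (L3):
\[ P_z(m^{1/16})\le P_z(\psi^{1/16})+P_z(\delta^{1/16})\le\psi^{1/16}+\delta^{1/16}\le Cm^{1/16}. \]
Also $|\{\pf,m\}|=|\{\pf,\delta\}|\le Cm/\delta$. So it remains to estimate $\del_t\pf$. Fix a time at which $\theta\le\omega(\delta)$, fix a point $x_0$, and put $\ell_0=\ell(x_0)$.

\step{1}{The equation for $\pf$}
Let $K(x)$ be the kernel of $P_{\ell_0}\Lambda^{-1}$ between $x_0$ and $x$. Applying this operator to \eqref{eq:sqg} and integrating by parts,
\[ \del_t\pf(x_0)=-\Theta(x_0,\ell_0)+\int_\Omega\theta\,u\cdot\grad K\,dx. \]
The first term is at most $M\le Cm/\delta$ in absolute value.

Let $\cK(x,z)$ be the Green function of the cylinder $\Omega\times\R$ with pole at $(x_0,\ell_0)$. It is the kernel of $\frac12P_{|z-\ell_0|}\Lambda^{-1}$. Hence
\begin{equation}\label{eq:Kcompare}
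K(x)=2\cK(x,0)\le2\cK(x,z)\qquad\text{for }0\le z\le\ell_0.
\end{equation}
The distance from $(x,0)$ to the pole is at least $c\,\delta(x)$, so $|\grad K|\le CK/\delta$. By Lemma~\ref{lem:local} and the $L^2$ bound for the Riesz transforms,
\[ \int_{\frac12B_x}|u|\le C\int_{B_x}(\psi/\delta+1). \]
Summing over the Whitney cover,
\begin{equation}\label{eq:dtpsi}
\int_\Omega\theta|u||\grad K|\le C\int_\Omega K\,\omega(\delta)\,\frac{\psi+\delta}{\delta^2}.
\end{equation}

\step{2}{Removing the small scales}
For $0\le z\le\ell_0$, Lemma~\ref{lem:killing}(a) gives $\psi-\Psi(\cdot,z)\le M\int_0^{\ell_0}P_{z'}1\,dz'\le C\ell_0^{7/8}\delta^{1/8}$. Thus
\[ \psi+\delta\le\Psi1_{\{\Psi\ge\delta\}}+2\delta+C\ell_0^{7/8}\delta^{1/8}. \]
By Lemma~\ref{lem:killing}(c), the last two terms contribute at most
\[ C\Lambda^{-1}\delta^{-1}(x_0)+C\ell_0^{7/8}\Lambda^{-1}\delta^{-15/8}(x_0)\le C \]
to \eqref{eq:dtpsi}. For the first term we use \eqref{eq:Kcompare} and average over $z\in(0,\ell_0)$. Its contribution is at most
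\begin{equation}\label{eq:mainterm}
\frac C{\ell_0}\int_0^{\ell_0}\!\!\int_\Omega\cK\,\frac{\omega(\delta)\Psi}{\delta^2}1_{\{\Psi\ge\delta\}}\,dx\,dz.
\end{equation}

\step{3}{A superharmonic majorant}
Extend $\Psi$ evenly in $z$. Since $\theta\ge0$, the extension is superharmonic in $\Omega\times\R$. So is $h=\delta^{1/16}$, and $-\Delta h\ge h/(8\delta^2)$. By Lemma~\ref{lem:killing}(a) there is $k_0=k_0(M)\ge1$ with $\Psi<k_0h$. Extend $\omega$ by $\omega(k)=\omega(1)$ for $k>1$, and define
\[ \cF(a,h)=\int_0^{k_0}\min\{a,kh\}\,\omega(k)\frac{dk}k. \]
This function is concave, and nondecreasing in each variable. For $0<a<k_0h$,
\[ \del_h\cF=\int_0^{a/h}\omega(k)\,dk\ge\frac a{2h}\,\omega(a/h). \]
Therefore $Z=\cF(\Psi,h)$ is nonnegative and superharmonic in the cylinder, and
\[ -\Delta Z\ge\del_h\cF\cdot(-\Delta h)\ge\frac{\omega(\delta)\Psi}{16\,\delta^2}\qquad\text{on }\{\Psi\ge\delta,\ z>0\}. \]
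Here we used that $\Psi/h\ge\delta$ on this set. Consequently \eqref{eq:mainterm} is at most $C\ell_0^{-1}Z(x_0,\ell_0)$. Finally, with all quantities evaluated at $x_0$,
\[ Z(x_0,\ell_0)\le\cF(m,h)\le\delta\,\omega(1)+m\int_\delta^{k_0}\omega(k)\frac{dk}k\le Cm\paren{1+\int_\delta^1\omega(k)\frac{dk}k}. \]
This proves (L4).
\end{proof}

\section{Decay at the Boundary}\label{sec:decay}

A level function forces the solution to vanish at the boundary at a H\"older rate, whatever its size.

\begin{proposition}[Boundary decay]\label{prop:decay}
Let $\theta$ be a classical solution on $[0,T]$ with $|\theta|\le M$ which has a level function with constant $C_0$. There is $a\in(0,1/8]$, depending only on $M$ and $C_0$, such that
\[ |\theta(t,x)|\le2M\,\delta(x)^{a\lambda(t)},\qquad\lambda(t)=\min\{\lambda_0+t,1\}, \]
with $\lambda_0=0$. If $\theta(0)$ has compact support, the same holds with some $\lambda_0>0$, which depends only on $C_0$ and the distance from the support to $\del\Omega$.
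\end{proposition}

\begin{proof}
Constants $C$ in this proof depend on $M$ and $C_0$. The parameter $\eps\in(0,1/16]$ will be chosen small in terms of them.

\step{1}{The barrier}
Define positive functions $f$ and $I$ on $[0,\infty)$ by
\[ f'=-\eps\frac fI,\qquad I'=f,\qquad f(0)=I(0)=2M. \]
Then $|f'|\le\eps f$ and $|f''|\le\eps f$. Since $f$ decreases, $f\le I$ and $sf(s)\le I(s)$. The system has the first integral $f=2M-\eps\log(I/2M)$. Because $f>0$, it follows that
\[ I\le2Me^{2M/\eps}. \]
Hence $f$ decays exponentially: $f(s)\le2Me^{-16as}$ for some $a=a(M,\eps)\in(0,1/8]$.

Put $L=\log(C_0/m)$. By (L1),
\begin{equation}\label{eq:L}
\tfrac1{16}\log(1/\delta)\le L\le2\log(C_0/\delta)\le C/\delta.
\end{equation}
For $0<\eta\le1$ set
\[ b=b_0+\eta,\qquad b_0=f(\lambda(t)L). \]
We will show that $|\theta|<b$. Letting $\eta\to0$ then proves the proposition, by \eqref{eq:L}.

The inequality holds at $t=0$ if $\lambda_0=0$. It also holds if $\lambda_0L\le1$ on the support of $\theta(0)$, since $f(1)\ge M$. By (L2),
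\begin{equation}\label{eq:bsmooth}
\delta|\grad b|+\delta^2|D^2b|\le C\eps b_0.
\end{equation}

\step{2}{The barrier is damped}
Fix $t$ and $x$. Let $e=b_0/b_0(x)-1$ and $g=(m/m(x))^{1/16}$. Since $-\eps\le f'/f\le0$,
\[ e\le\max\{1,g\}^{16\eps}-1\le16\eps g\qquad\text{in }\Omega. \]
So $\bar e=e1_{B_x}+16\eps g1_{\Omega\setminus B_x}$ lies above $e$ and agrees with it near $x$. This gives $\Lambda e(x)\ge\Lambda\bar e(x)$.

On $B_x$ we have $|e|+\ell|\grad e|+\ell^2|D^2e|\le C\eps$ by \eqref{eq:bsmooth}. By (L2) and (L3), we also have $|P_z\bar e|\le C\eps$ there. Lemma~\ref{lem:local} yields $|\Lambda\bar e(x)|\le C\eps/\delta$. Since $\Lambda b(x)=b(x)\Lambda1(x)+b_0(x)\Lambda e(x)$, Lemma~\ref{lem:killing}(a) gives
\begin{equation}\label{eq:damped}
\Lambda b\ge(c-C\eps)\,b/\delta,
\end{equation}
with $c$ universal.

\step{3}{There is no contact}
Suppose that $|\theta|<b$ fails. Since $b\ge\eta$ and $\theta$ vanishes on $\del\Omega$, there is a first time $t>0$ and a point $x\in\Omega$ with $|\theta(t,x)|=b(t,x)$. The function $-\theta$ solves the same linear equation as $\theta$, and our estimates on the velocity do not depend on its sign. So we may assume $\theta(t,x)=b(t,x)$. At this point $\grad\theta=\grad b$ and $\del_t\theta\ge\del_tb$, where $\del_tb$ is the left derivative. Hence
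\begin{equation}\label{eq:touch}
0\ge\del_tb+\{\pf,b\}+\{\psi-\pf,b\}+\Lambda b+\Lambda(\theta-b).
\end{equation}
By Lemma~\ref{lem:contact} with $Q=C$, and by \eqref{eq:bsmooth},
\begin{equation}\label{eq:localpart}
|\{\psi-\pf,b\}|\le C\eps\,b/\delta+C\eps\,\Lambda(\theta-b).
\end{equation}

Write $\lambda=\lambda(t)>0$ and $I=I(\lambda L)$. Then
\[ \del_tb+\{\pf,b\}=\frac{\eps b_0}I\paren{-\lambda'L+\lambda\,\frac{\del_tm+\{\pf,m\}}m}. \]
By \eqref{eq:L}, at time $t$ we have $|\theta|\le\omega(\delta)$ with the slow modulus $\omega(s)=f\paren{\frac\lambda{16}\log\frac1s}+\eta$. Moreover,
\[ \int_\delta^1\omega(s)\frac{ds}s\le\frac{16}\lambda I+16\eta L. \]
We use (L4), \eqref{eq:L}, and the inequalities $I\ge1$ and $\lambda Lb_0\le I$ to obtain
\begin{equation}\label{eq:farpart}
|\del_tb+\{\pf,b\}|\le\frac{C\eps}\delta\paren{b_0+\eta\,\frac{\lambda Lb_0}I}\le C\eps\,\frac b\delta.
\end{equation}
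Inserting \eqref{eq:damped}, \eqref{eq:localpart} and \eqref{eq:farpart} into \eqref{eq:touch},
\[ 0\ge(c-C\eps)\,b/\delta+(1-C\eps)\Lambda(\theta-b). \]
Since $\Lambda(\theta-b)\ge0$ at the point of contact, this is impossible for small $\eps$.
\end{proof}

\section{H\"older Continuity}\label{sec:holder}

We need interior estimates which are uniform in the domain and linear in the local size of $\theta$. They rest on two results for the linear equation
\begin{equation}\label{eq:linear}
\del_s\vartheta+w\cdot\grad\vartheta+\Lambda_0\vartheta=h,\qquad -1<s\le0.
\end{equation}

\begin{enumerate}[(A)]
\item Let $w$ be divergence-free and Lipschitz in space on $\R^2$, and let $2\le q<\infty$. The solution operator of \eqref{eq:linear} with $h=0$, from time $s'$ to time $s$, maps $L^q$ to $C^\alpha$ with norm at most $C(s-s')^{-\alpha-2/q}$. Here $\alpha\in(0,1/2)$ and $C$ depend only on $q$ and $\sup_s\norm{w(s)}_{\BMO}$, and $\alpha$ is independent of $q$. This is \cite[Theorems 1 and 2]{CV}, combined with scaling and the maximum principle.
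\item Let $\vartheta$ be bounded on $[-1,0]\times\R^2$ and solve \eqref{eq:linear} in $B_1$, with $w,h\in L^\infty_sC^\alpha(B_1)$. Then
\[ \sup_{s\ge-1/2}\norm{\vartheta(s)}_{C^{1,\alpha}(B_{1/2})}\le C\paren{\norm\vartheta_\infty+\norm h_{L^\infty_sC^\alpha(B_1)}}, \]
where $C$ depends on $\alpha$ and the norm of $w$. This is \cite[Theorem 1.1]{Si}.
\end{enumerate}

We allow a force in the next statement in order to treat the initial time.

\begin{proposition}[Interior estimates]\label{prop:interior}
Let $\theta$ be bounded and locally Lipschitz on $[t_0-\tau,t_0]\times\Omega$, and locally bounded in $L^\infty_tC^{1,\alpha'}_x$ for some $\alpha'>0$. Suppose that $\del_t\theta+u\cdot\grad\theta+\Lambda\theta=g$, with $u=\grad^\perp\Lambda^{-1}\theta$. Let $B=B_{x_0}$ and $\ell=\ell(x_0)$. Assume that on $[t_0-\tau,t_0]\times B$, for all $z\geq0$ and $k\ge0$,
\[ |P_z\theta|\le Q\le M,\qquad\Lambda^{-1}|\theta|\le N\ell,\qquad|\grad^kg|\le A_kQ\ell^{-1-k}, \]
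where $N\ge1$. Put $\rho=\min\{\tau,\ell/N\}$. Then at $(t_0,x_0)$
\[ |\grad^k\theta|\le CQ\rho^{-k},\qquad|\del_t\theta|\le CQ\ell\rho^{-2}, \]
where $C$ depends only on $k$, $M$ and the $A_j$.
\end{proposition}

\begin{proof}
Let $r=c_1\rho$ with $c_1=c_1(M)$ small, and let $u_r$ be the mollification of $u$ at scale $r$. By Lemma~\ref{lem:local}, on $\frac14B$ we have $|u_r|\le C(N+M\log(\ell/r))\le\ell/(8r)$. So the solution of $\dot X=u_r(t,X)$, $X(t_0)=x_0$, stays in $\frac14B$ for $t_0-r\le t\le t_0$. With $t=t_0+rs$, define
\[ \vartheta(s,y)=(\theta1_B)(t,X(t)+ry),\qquad w(s,y)=u(t,X(t)+ry)-\dot X(t). \]
Then $|\vartheta|\le Q$. By Lemma~\ref{lem:local}, \eqref{eq:linear} holds in $B_8$, with $\norm{h(s)}_{C^k(B_8)}\le CQ$.

Let $\chi_1\in C_c^\infty(B_{10})$ equal $1$ on $B_9$. In $B_8$,
\begin{equation}\label{eq:wsplit}
w=\grad^\perp\Lambda_0^{-1}(\chi_1\vartheta)+\tilde v,\qquad\norm{\tilde v(s)}_{C^k(B_8)}\le C.
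\end{equation}
Indeed, the derivatives of $\tilde v$ are bounded by Lemma~\ref{lem:local}, because $Nr\le\ell$. Then $\tilde v$ itself is bounded, because the mollification of $w$ vanishes at the origin. By cutting off the stream function of $\tilde v$, we extend $w$ from $B_7$ to a divergence-free field on $\R^2$ with bounded $\BMO$ norm.

Let $\chi\in C_c^\infty(B_6)$ equal $1$ on $B_5$. Then $\chi\vartheta$ solves \eqref{eq:linear} on $\R^2$ with right side
\[ \chi h+\vartheta\,w\cdot\grad\chi+[\Lambda_0,\chi]\vartheta. \]
By the Calder\'on commutator theorem and \eqref{eq:wsplit}, this is bounded by $CQ$ in $L^\infty_sL^4$. Duhamel's formula and (A), with $q=4$, give $\norm{\chi\vartheta(s)}_{C^\alpha}\le CQ$ for $s\ge-1/2$.

By \eqref{eq:wsplit}, $w$ is now bounded in $C^\alpha(B_4)$. So (B) bounds $\vartheta$ by $CQ$ in $C^{1,\alpha}$ on a smaller cylinder. In general, a local $C^{k,\alpha}$ bound on $\vartheta$ gives one on $w$. Applying (B) to difference quotients of the derivatives of order $k-1$ of a cutoff of $\vartheta$ then gives a local $C^{k+1,\alpha}$ bound. This proves the estimates in space. The equation gives $|\del_s\vartheta|\le CQ$ near the origin, and $|\dot X|\le\ell/r$. The estimate in time follows.
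\end{proof}

We record how to reach $t=0$ when $\theta_0\in C_c^\infty(\Omega)$. Extend the solution by $\theta(t)=\theta_0$ for $t<0$. The extension solves the equation with the force
\begin{equation}\label{eq:force}
g=\paren{\{\Lambda^{-1}\theta_0,\theta_0\}+\Lambda\theta_0}1_{\{t<0\}}.
\end{equation}
If $B$ does not meet the support of $\theta_0$, then $g$ satisfies the hypothesis of Proposition~\ref{prop:interior} by Lemma~\ref{lem:local}. If $B$ does meet the support, then $\ell$ is bounded below, and the hypothesis holds provided $Q$ is bounded below. The constants $A_k$ depend on $\theta_0$.

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
If $\theta$ solves \eqref{eq:sqg}, then $-\theta(t,x_1,-x_2)$ solves it on the reflected domain. So in case (i) we may assume $\theta_0\ge0$.

\step{1}{Approximation}
Let $\Omega_n=F(\rho_n\D)$ with $\rho_n\uparrow1$. These domains are smooth and simply connected. Choose $\theta_0^n\in C_c^\infty(\Omega_n)$ converging to $\theta_0$ in $L^2$, with $\norm{\theta_0^n}_2\le\norm{\theta_0}_2$, and nonnegative in case (i).

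By \cite[Theorem 1]{CIN}, problem \eqref{eq:sqg} on the smooth domain $\Omega_n$ with data $\theta_0^n$ has a global solution $\theta^n\in L^\infty_{\rm loc}([0,\infty);H_0^1\cap H^3)$. By the equation and Sobolev embedding, it is classical and belongs to $C([0,\infty);C^{1,1/2}(\bar\Omega_n))$. We extend it by zero.

These solutions satisfy the energy equality and the level set energy inequalities. By \cite[Proposition 2.3]{SV}, the $\HD^{1/2}(\Omega_n)$ norm of a function dominates the $\dot H^{1/2}(\R^2)$ norm of its extension by zero. Hence \cite[Theorem 1]{CV} applies, and gives $\norm{\theta^n(t)}_\infty\le C_1t^{-1}\norm{\theta_0}_2$.

\step{2}{Uniform H\"older bounds}
Fix $S>0$. For $t\ge S/2$ we have $|\theta^n|\le M$, with $M\ge1$ independent of $n$. There is a level function whose constant is independent of $n$. This is Proposition~\ref{prop:stream} in case (i), and Lemma~\ref{lem:radial} with Proposition~\ref{prop:torsion} in case (ii).

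Let $\delta_n$ be the conformal radius of $\Omega_n$. We apply Proposition~\ref{prop:decay} from time $S/2$, and Proposition~\ref{prop:interior} with $Q=M$ and $N=CM/\ell$. For $t\ge S$ they give
\begin{equation}\label{eq:two}
|\theta^n|\le C\delta_n^{\alpha_0},\qquad|\grad\theta^n|+|\del_t\theta^n|\le C\delta_n^{-3},\qquad|\grad^k\theta^n|\le C_k\delta_n^{-2k},
\end{equation}
with $\alpha_0\in(0,1)$ and the constants independent of $n$.

Take two points of $[S,\infty)\times\bar\Omega_n$ at distance $h$. If $h\le\delta_n^4/8$ at one of them, the second bound in \eqref{eq:two} shows that the values of $\theta^n$ differ by at most $Ch^{1/4}$. Otherwise the first bound shows that they differ by at most $Ch^{\alpha_0/4}$. So $\theta^n$ is bounded in $C^{\alpha_0/4}([S,\infty)\times\R^2)$.

\step{3}{The limit}
A subsequence converges locally uniformly on $(0,\infty)\times\R^2$ to a function $\theta$ which vanishes outside $\Omega$. All space derivatives converge locally uniformly in $(0,\infty)\times\Omega$. The heat kernels of $\Omega_n$ increase to that of $\Omega$. Hence the Poisson extensions and the stream functions converge pointwise. By \eqref{eq:two} and Lemma~\ref{lem:local}, the velocities and the dissipation terms converge locally uniformly. Thus $\theta$ is a classical solution for $t>0$, with the stated bounds.

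Extension by zero from $\Omega_n$ to $\Omega$ is an isometry on $L^2$ and on $H_0^1$. By interpolation it does not increase the $\HD^{1/2}$ norm. So $\theta\in L^2(0,\infty;\HD^{1/2})$ and $\norm{\theta(t)}_2\le\norm{\theta_0}_2$. For $\varphi\in C_c^\infty(\Omega)$ and large $n$,
\[ \left|\frac d{dt}\int\theta^n\varphi\right|\le\norm{\theta_0}_2^2\norm{\grad\varphi}_\infty+\norm{\theta_0}_2\norm{\grad\varphi}_2. \]
Therefore $\theta(t)\to\theta_0$ weakly as $t\to0$. By the bound on the norm, the convergence is strong.

Finally, if $\theta_0\in C_c^\infty(\Omega)$, take $\theta_0^n=\theta_0$. Using the last part of Proposition~\ref{prop:decay} and the extension \eqref{eq:force}, we obtain \eqref{eq:two} for all $t\ge0$. The limit is then H\"older continuous on $[0,\infty)\times\bar\Omega$. It also satisfies the interior bounds of \eqref{eq:two} down to $t=0$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

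We first prove a uniqueness criterion which holds on every bounded simply connected domain. We then check it under the hypotheses of Theorem~\ref{thm:unique}.

\begin{lemma}\label{lem:riesz}
Let $0<\eps\le1/8$, $p=1+\eps/2$ and $\sigma=\eps p+1-p\in(0,1/8]$. For bounded $w$,
\[ \int_\Omega|\grad\Lambda^{-1}w|^p\,\delta^{\eps p-1}\le C_\eps\int_\Omega|w|^p\,\delta^{\sigma-1}. \]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} and the $L^p$ bound for the Riesz transforms on $\R^2$,
\[ \int_{\frac12B_x}|\grad\Lambda^{-1}w|^p\le C\int_{B_x}\paren{|w|^p+\delta^{-p}(\Lambda^{-1}|w|)^p}. \]
Since $\Lambda^{-1}1\le C$, H\"older's inequality gives $(\Lambda^{-1}|w|)^p\le C\Lambda^{-1}(|w|^p)$. Multiply by $\delta^{\eps p-1}$ and sum over the Whitney cover. By the symmetry of $\Lambda^{-1}$, the left side of the lemma is at most
\[ C\int_\Omega|w|^p\paren{\delta^{\eps p-1}+\Lambda^{-1}\delta^{\sigma-2}}. \]
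We conclude with Lemma~\ref{lem:killing}(c) and $\eps p\ge\sigma$.
\end{proof}

\begin{proposition}[Stability]\label{prop:stability}
Let $\theta_1$ and $\theta_2$ be classical solutions on $[t_0,t_1]$. Suppose that $|\grad\theta_2|\le K\delta^{\eps-1}$ with $0<\eps\le1/8$. Then, with $p=1+\eps/2$ and $C=C(K,\eps)$,
\[ \norm{\theta_1(t)-\theta_2(t)}_p\le e^{C(t-t_0)}\norm{\theta_1(t_0)-\theta_2(t_0)}_p. \]
\end{proposition}

\begin{proof}
The difference $w=\theta_1-\theta_2$ satisfies
\[ \del_tw+u_1\cdot\grad w+\Lambda w=-\{\Lambda^{-1}w,\theta_2\}. \]
For $\eta>0$ let $\beta(s)=(|s|-\eta)_+^p$. Since $w$ is continuous and vanishes on $\del\Omega$, the support of $\beta(w)$ lies in a fixed compact subset of $\Omega$. In particular $\int u_1\cdot\grad\beta(w)=0$.

By convexity, as in \cite{CC,CI1}, $\beta'(w)(w-H_tw)\ge\beta(w)-H_t\beta(w)$. Integrate in $x$, and then in $t$ as in \eqref{eq:Lambda}. We find
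\[ \int\beta'(w)\Lambda w\ge\int\beta(w)\Lambda1\ge c\int\frac{\beta(w)}\delta. \]
Multiply the equation by $\beta'(w)$, integrate, and let $\eta\to0$:
\begin{equation}\label{eq:Lp}
\norm{w(t)}_p^p+c\int_{t_0}^t\!\!\int\frac{|w|^p}\delta\le\norm{w(t_0)}_p^p+pK\int_{t_0}^t\!\!\int|w|^{p-1}|\grad\Lambda^{-1}w|\,\delta^{\eps-1}.
\end{equation}
The same computation for each $\theta_i$ shows that $\iint|\theta_i|^p/\delta$ is finite. So the left side of \eqref{eq:Lp} is finite.

By Young's inequality and Lemma~\ref{lem:riesz}, the last term of \eqref{eq:Lp} is at most
\[ \frac c2\iint\frac{|w|^p}\delta+C\iint|w|^p\delta^{\sigma-1}. \]
Since $\sigma>0$, we have $C\delta^{\sigma-1}\le\frac c2\delta^{-1}+C'$. Gronwall's inequality finishes the proof.
\end{proof}

Under \eqref{eq:kappa}, the drift across the level sets of $\Phi$ becomes small near the boundary. This improves the rate of decay.

\begin{proposition}\label{prop:improved}
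Assume \eqref{eq:radial} and \eqref{eq:kappa}. Let $\theta$ be a classical solution on $[0,T]$, and let $0<\gamma<1$ and $0<S<T$. Then $|\theta|\le K\Phi^\gamma$ on $[S,T]\times\Omega$ for some $K$. If $\theta(0)$ has compact support, the same holds on $[0,T]\times\Omega$.
\end{proposition}

\begin{proof}
By Propositions~\ref{prop:torsion} and \ref{prop:decay}, for $t\ge S/2$ we have $|\theta|\le\omega(\delta)$, where $\omega(s)=2Ms^\alpha$ and $0<\alpha\le1/8$. By \eqref{eq:kappa},
\[ U_\omega\le2M\int_0^1s^{\alpha-1}\min\{1,C\delta^{2\kappa-1}s^{-3}\}\,ds, \]
which tends to zero with $\delta$. For $t\ge S/2$ consider
\[ b=K\Phi^{\gamma(t)}+\eta,\qquad\gamma(t)=\gamma\min\{2t/S-1,\,1\}, \]
with $K\ge M$ and $\eta>0$. Then $|\theta|<b$ at $t=S/2$.

At a first point of contact we have \eqref{eq:touch}, and also $b=|\theta|\le2M\delta^\alpha$. Lemmas~\ref{lem:delta} and \ref{lem:killing} give
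\[ |\del_tb|\le\frac2S\log(64/\delta^2)\,b,\qquad|\grad b|\le Cb/\delta,\qquad\Lambda b\ge c_\gamma b/\delta. \]
Lemma~\ref{lem:flat} and Proposition~\ref{prop:jacobian} give $|\{\pf,b\}|\le CU_\omega b/\delta$. Since $b$ is superharmonic and $|\theta|\le b$, Lemma~\ref{lem:contact} applies with $Q=Cb(x)$. Thus \eqref{eq:touch} becomes
\[ 0\ge\paren{c_\gamma-\frac2S\,\delta\log\frac{64}{\delta^2}-CU_\omega-Cb}\frac b\delta+(1-Cb)\Lambda(\theta-b). \]
This is impossible if $\delta(x)<\delta_*$, where $\delta_*>0$ is independent of $K$ and $\eta$.

Choose $K$ so large that $K\Phi^\gamma\ge M$ on $\{\delta\ge\delta_*\}$. Since $\Phi\le1$, there is no contact on that set either. Letting $\eta\to0$ proves the first claim.

If $\theta(0)$ has compact support, then $|\theta|\le\omega(\delta)$ for all $t\ge0$, for some $\alpha>0$. We run the same argument from $t=0$ with $\gamma(t)=\gamma$, taking $K$ large enough that $|\theta(0)|\le K\Phi^\gamma$.
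\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $\theta$ be a classical solution on $[0,T]$. The bound $|\theta|\le C\Phi^\gamma$ is Proposition~\ref{prop:improved}, which we apply on $[S/2,T]$. Fix $\gamma<1$ with $2\gamma\kappa>1$. We have $|P_z\theta|\le C\Phi^\gamma$, and $\Lambda^{-1}|\theta|\le C\Phi^\gamma$ by Lemma~\ref{lem:killing}(b).

Apply Proposition~\ref{prop:interior} with $\tau=S/2$, $Q=C\Phi(x_0)^\gamma$ and $N=1+C\Phi(x_0)^\gamma/\ell$. On $[S,T]$ it gives
\[ |\grad\theta|\le C\paren{\frac{\Phi^\gamma}\delta+\frac{\Phi^{2\gamma}}{\delta^2}}\le C\delta^{\eps-1},\qquad\eps=\min\{\gamma\kappa,\ 2\gamma\kappa-1,\ 1/8\}. \]
Proposition~\ref{prop:stability} now gives uniqueness from time $S$.

Let $\theta_0\in C_c^\infty(\Omega)$, and let $\theta$ be the solution constructed in Theorem~\ref{thm:holder}. Then $|\theta|\le C\Phi^\gamma$ on $[0,T]$. The solution satisfies the interior bounds of \eqref{eq:two} down to $t=0$, so Proposition~\ref{prop:interior} applies to its extension with the force \eqref{eq:force}. The gradient bound above therefore holds on all of $[0,T]$. By Proposition~\ref{prop:stability}, any classical solution with data $\theta_0$ equals $\theta$.
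\end{proof}

\appendix
\section{Geometric Lemmas}\label{sec:technical}

\begin{lemma}\label{lem:examples}
A bounded domain has no bottlenecks if it is a John domain, if it is star-shaped, or if it is locally the region above the graph of a continuous function.
\end{lemma}

\begin{proof}
In a John domain, $x$ is joined to $x_*$ by a path $\Gamma$, parametrized by arclength from $x$, with $d(\Gamma(s))\ge c_0s$. Since also $d(\Gamma(s))\ge d(x)-s$, we get $d\ge\frac{c_0}{1+c_0}d(x)$ along $\Gamma$.

If $\Omega$ is star-shaped about $x_*\in\Omega$, then for $0\le t\le1$
\[ d(x_*+t(x-x_*))\ge\max\{t\,d(x),\ d(x_*)-t\diam\Omega\}, \]
and the right side is at least a fixed multiple of $d(x)$.

In the last case, cover $\del\Omega$ by finitely many charts. If $d(x)$ is small, translate the disc $B(x,d(x))$ upward in a chart by a fixed distance. It stays in $\Omega$, and its center ends in a fixed compact subset of $\Omega$. All points of a compact subset can be joined to $x_*$ inside a larger compact subset.
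\end{proof}

\begin{lemma}\label{lem:density}
Let $\Omega$ be bounded and simply connected. Suppose that $|B(\xi,r)\setminus\Omega|\ge c_0r^2$ for all $\xi\in\del\Omega$ and all $r\le\diam\Omega$. Then \eqref{eq:kappa} holds.
\end{lemma}

\begin{proof}
Let $\vartheta(s)$ be the angular measure of $\Omega\cap\del B(\xi,s)$. For $s<\frac12\diam\Omega$ this circle meets $\del\Omega$. By Tsuji's inequality \cite[Theorem III.67]{Ts}, for $r<\frac12\diam\Omega$ and $|x-\xi|<r/4$, the harmonic measure of $\del B(\xi,r)$ at $x$ in $\Omega\cap B(\xi,r)$ is at most
\[ C\exp\paren{-\pi\int_{2|x-\xi|}^{r/2}\frac{ds}{s\,\vartheta(s)}}. \]
We have $\frac\pi\vartheta\ge\frac12+\frac{2\pi-\vartheta}{4\pi}$. If $\pi\nu^2=c_0/2$, the hypothesis gives $\int_{\nu s}^s(2\pi-\vartheta(s'))\frac{ds'}{s'}\ge c_0/2$ for every $s\le r$. So the harmonic measure is at most $C(|x-\xi|/r)^{\kappa_0}$, for some $\kappa_0\in(1/2,1)$ depending on $c_0$.

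By the maximum principle, for $s\le r/4$,
\[ \sup_{\Omega\cap B(\xi,s)}\Phi\le\frac{r^2}4+C\paren{\frac sr}^{\kappa_0}\sup_{\Omega\cap B(\xi,r)}\Phi. \]
Iterating with a small fixed ratio $s/r$ gives $\Phi\le Cd^\kappa$ for every $\kappa<\kappa_0$.
\end{proof}

A quasidisk is a John domain whose complement has uniformly positive density. It therefore satisfies all the hypotheses of Theorem~\ref{thm:unique}.

\begin{thebibliography}{KNV}

\bibitem[AL]{AL} E. Abdo and Q. Lin, \emph{Long-time dynamics of the forced critical SQG on bounded domains}, arXiv:2409.05209.

\bibitem[An]{An} A. Ancona, \emph{On strong barriers and an inequality of Hardy for domains in $\R^n$}, J. London Math. Soc. (2) 34 (1986), 274--290.

\bibitem[CV]{CV} L. Caffarelli and A. Vasseur, \emph{Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation}, Ann. of Math. (2) 171 (2010), 1903--1930.

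\bibitem[Ca]{Ca} M. Caselli, \emph{Global regularity of critical SQG via a pointwise Leibniz commutator formula}, arXiv:2608.24375.

\bibitem[CI1]{CI1} P. Constantin and M. Ignatova, \emph{Remarks on the fractional Laplacian with Dirichlet boundary conditions and applications}, Int. Math. Res. Not. IMRN (2017), 1653--1673.

\bibitem[CI2]{CI2} P. Constantin and M. Ignatova, \emph{Critical SQG in bounded domains}, Ann. PDE 2 (2016), no. 8.

\bibitem[CI3]{CI3} P. Constantin and M. Ignatova, \emph{Estimates near the boundary for critical SQG}, Ann. PDE 6 (2020).

\bibitem[CIN]{CIN} P. Constantin, M. Ignatova and Q.-H. Nguyen, \emph{Global regularity for critical SQG in bounded domains}, Comm. Pure Appl. Math. 78 (2025), 3--59; arXiv:2312.12265.

\bibitem[CMT]{CMT} P. Constantin, A. Majda and E. Tabak, \emph{Formation of strong fronts in the 2-D quasigeostrophic thermal active scalar}, Nonlinearity 7 (1994), 1495--1533.

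\bibitem[CoVi]{CoVi} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem[CC]{CC} A. C\'ordoba and D. C\'ordoba, \emph{A maximum principle applied to quasi-geostrophic equations}, Comm. Math. Phys. 249 (2004), 511--528.

\bibitem[HZ1]{HZ1} Z. Han and A. Zlato\v s, \emph{Euler equations on general planar domains}, arXiv:2002.05092.

\bibitem[HZ2]{HZ2} Z. Han and A. Zlato\v s, \emph{Uniqueness of positive vorticity solutions to the 2D Euler equations on singular domains}, arXiv:2206.01405.

\bibitem[KNV]{KNV} A. Kiselev, F. Nazarov and A. Volberg, \emph{Global well-posedness for the critical 2D dissipative quasi-geostrophic equation}, Invent. Math. 167 (2007), 445--453.

\bibitem[La]{La} C. Lacave, \emph{Uniqueness for two-dimensional incompressible ideal flow on singular domains}, SIAM J. Math. Anal. 47 (2015), 1615--1664.

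\bibitem[Po]{Po} Ch. Pommerenke, \emph{Boundary Behaviour of Conformal Maps}, Springer, 1992.

\bibitem[Si]{Si} L. Silvestre, \emph{On the differentiability of the solution to an equation with drift and fractional diffusion}, Indiana Univ. Math. J. 61 (2012), 557--584; arXiv:1012.2401.

\bibitem[SVZ]{SVZ} L. Silvestre, V. Vicol and A. Zlato\v s, \emph{On the loss of continuity for super-critical drift-diffusion equations}, Arch. Ration. Mech. Anal. 207 (2013), 845--877.

\bibitem[SV]{SV} L. F. Stokols and A. F. Vasseur, \emph{H\"older regularity up to the boundary for critical SQG on bounded domains}, Arch. Ration. Mech. Anal. 236 (2020), 1543--1591; arXiv:1906.00251.

\bibitem[Ts]{Ts} M. Tsuji, \emph{Potential Theory in Modern Function Theory}, Maruzen, Tokyo, 1959.

\end{thebibliography}

\end{document}
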